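\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{Stability and Instability of Type--IIB Flux Vacua on an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the classical stability of the non--supersymmetric type--IIB vacuum of Mourad and Sagnotti, where a five--form flux threads a torus fibered over an interval. A reduction to three dimensions shows that 124 of the 128 bosonic polarizations are stable for all fluxes and radii. It also yields an exact expression for the energy of the remaining singlet scalars: a sum of squares, minus one term proportional to the anisotropy of the far singularity. This term makes the vacuum unstable for all values of its parameters, since every self--adjoint boundary condition leaves a tachyon at each sufficiently high Kaluza--Klein level. However, the term disappears for one special linear dilaton profile, for which the string coupling is still bounded. We prove that this second vacuum admits boundary conditions that make all bosonic squared masses real and non--negative, at all Kaluza--Klein levels and for all fluxes and radii.
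\end{abstract}

\section{Introduction}

String vacua with broken supersymmetry tend to be either unstable or strongly coupled. The symmetric $AdS\times S$ solutions of the non--tachyonic ten--dimensional strings are weakly coupled but contain unstable scalar modes. The Dudas--Mourad vacua~\cite{dm} are perturbatively stable~\cite{bms,sa}, but their string coupling diverges at one end of an internal interval.

Mourad and Sagnotti proposed to avoid both problems with a type--IIB compactification on an interval times a five--torus~\cite{review}. It belongs to a family of solutions~\cite{profiles} whose Einstein--frame metric and dilaton can be written
\begin{align}
ds^2&=\frac{\eta_{\mu\nu}dx^\mu dx^\nu}{(h\sinh r)^{1/2}}+(h\sinh r)^{1/2}\left(e^{-\frac52 br}\rho^2dr^2+e^{-\frac12 br}\,d{\bf y}^2\right),\nonumber\\
\phi&=\phi_0-\sigma r\ ,\qquad \sigma=\sqrt{\tfrac52\,b^2-1}\ . \label{bg}
\end{align}
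Here $0<r<\infty$, the five $y^i$ have period $2\pi R$, and the self--dual five--form has a constant component, proportional to $h/\rho$, along the torus. Supersymmetry is fully broken, the length of the interval and the four--dimensional Planck mass are finite, and $e^\phi\le e^{\phi_0}$. An effective O3 plane lies at $r=0$~\cite{eff} and a Kasner singularity lies at $r=\infty$. We shall consider $b_0\le b\le2$, where $b_0=\sqrt{2/5}$ gives the constant--dilaton vacuum of~\cite{review}.

Variational tests in~\cite{review} suggested that this vacuum is stable if $R/\rho\lesssim10^{-2}$ and $h$ exceeds a value of order one. The most complete analysis known to us is~\cite{msII} (see also~\cite{msI,dms}). It identifies stable self--adjoint boundary conditions for vanishing torus momentum $\bk$, treats two coupled sectors with $\bk\ne0$ numerically, and leaves open the singlet scalars with $\bk\neq0$. For these modes the earlier attempt had produced a non--symmetric Schr\"odinger potential~\cite{review}.

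As in~\cite{sa,msII}, we identify boundary conditions with self--adjoint extensions of the mass operator acting on normalizable perturbations, and we call a sector stable if one of these extensions is non--negative. The following results hold in two--derivative supergravity, for all $h$, $\rho$ and $R$.
\begin{itemize}
\item[(I)] \emph{For $b_0\le b\le2$, all bosonic modes with $\bk=0$ are stable, and so are 124 of the 128 bosonic polarizations for every $\bk\ne0$.}
\item[(II)] \emph{For $b=2$, where $\phi=\phi_0-3r$, the remaining four polarizations are also stable for every $\bk$. This vacuum is thus stable in all bosonic sectors.}
\item[(III)] \emph{For $b=b_0$ and every $\bk$ with $\rho|\bk|\ge20$, every self--adjoint extension contains a singlet scalar tachyon, with}
\begin{equation}
m^2\ \le\ -\,\frac{C_0}{h\rho^2}\ \big(\rho|\bk|\big)^{\frac{5-\sqrt{10}}{2}}\ , \label{rate}
\end{equation}
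\emph{where $C_0>0$ is a numerical constant.}
\end{itemize}
Since $\bk$ ranges over a lattice, the constant--dilaton vacuum is never stable. In the window proposed in~\cite{review}, all its nonzero Kaluza--Klein levels are tachyonic.

Our methods have several antecedents. Gudapati, building on Moncrief's reduction, used three--dimensional gravity with a negatively curved scalar manifold to construct positive energies for Kerr perturbations~\cite{gud}. The use of constrained initial data to test stability is as in~\cite{hw}, and the $\cA^\dagger\cA$ factorization is as in~\cite{bms,sa}. The instability in (III) is reminiscent of that of the negative--mass Schwarzschild solution~\cite{gd}, where the role of boundary conditions was examined in~\cite{ghi}.

\section{Reduction to Three Dimensions}\label{sec:3d}

We measure the $x^\mu$ in units of $\rho\sqrt h$ and the $y^i$ in units of $\rho$. The parameters $h$ and $\rho$ then enter eq.~\eqref{bg} only via an overall scale, which drops out of the field equations. Stability can therefore depend only on $b$ and on $k=\rho|\bk|$. Primes will denote $r$--derivatives, and
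\begin{equation}
\begin{gathered}
s=\sinh r\ ,\qquad c=\coth r\ ,\qquad N=e^{-br}\ ,\qquad K=kN\ ,\\
\Omega=s\,e^{-\frac52br}\ ,\qquad \omega=\frac{\Omega'}{\Omega}=c-\frac{5b}{2}\ ,\qquad \gamma=\omega+2b=c-\frac b2\ .
\end{gathered}
\end{equation}

Massless modes are harmless, and any mode with $m^2\ne0$ can be brought to its rest frame by a (complex) Lorentz transformation. It then depends only on $t$, $r$ and the coordinate $y$ along $\bk$, so that one can reduce on the other seven directions. After dualizing the vectors, the bosonic equations of type--IIB supergravity become those of three--dimensional gravity coupled to a sigma model with target $E_{8(8)}/SO(16)$~\cite{e8}. The dual scalars are determined by the field strengths up to constants, and this ambiguity is absent for modes proportional to $e^{-imt}$.

The background lies in the consistent truncation
\begin{equation}
\begin{gathered}
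ds^2=e^{-6A-8C}ds_3^2+e^{2A}d\vec x^{\,2}+e^{2C}d{\bf y}_\perp^2\ ,\\
{\cal L}=R_{(3)}-\tfrac12\left[(\partial u)^2+e^{-2u}(\partial\chi)^2+(\partial\boldsymbol\varphi)^2\right],
\end{gathered}\label{L3}
\end{equation}
where $u=4C$, $\boldsymbol\varphi=\big(\sqrt{24}\,(A+C),\,\phi\big)$, and $\chi$ is the component of the four--form along the four directions ${\bf y}_\perp$. In these variables
\begin{equation}
\begin{gathered}
ds_3^2=-N^2dt^2+\Omega\,(N^2dr^2+dy^2)\ ,\qquad e^u=sN\ ,\qquad\chi=y\ ,\\
\boldsymbol\varphi'=-\bq\ ,\qquad \bq=\Big(\sqrt{\tfrac32}\,b\,,\ \sigma\Big)\ ,\qquad \bq^2=4b^2-1\ ,\qquad u'=c-b\ .
\end{gathered}
\end{equation}

The four scalars in eq.~\eqref{L3} span a totally geodesic submanifold of the target. The 124 fluctuations $\xi_\perp$ normal to it do not enter the linearized energy--momentum tensor, and hence decouple from the metric and from the tangential fluctuations. Denoting by $\Phi$ the background map, they obey the Jacobi equation
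\begin{equation}
\Omega\,\ddot\xi_\perp=D_r^2\xi_\perp+N^2D_y^2\xi_\perp+{\sf R}(\xi_\perp,\Phi')\Phi'+N^2\,{\sf R}(\xi_\perp,\partial_y\Phi)\partial_y\Phi\ ,
\end{equation}
where ${\sf R}$ is the curvature of the target. A shift of $y$ acts on $\Phi$ as an isometry, so that in an invariant frame the coefficients do not depend on $y$ and one can fix $k$.

The mass operator is symmetric on compactly supported fields with respect to the norm $\int dr\,dy\,\Omega\,|\xi_\perp|^2$, and its quadratic form is
\begin{equation}
\int dr\,dy\,\Big[|D_r\xi_\perp|^2+N^2|D_y\xi_\perp|^2-\langle{\sf R}(\xi_\perp,\Phi')\Phi',\xi_\perp\rangle-N^2\langle{\sf R}(\xi_\perp,\partial_y\Phi)\partial_y\Phi,\xi_\perp\rangle\Big].
\end{equation}
This is non--negative, because a symmetric space of non--compact type has non--positive sectional curvature. By Friedrichs' theorem, every densely defined non--negative symmetric operator has a non--negative self--adjoint extension, obtained by closing its quadratic form~\cite{rs}. \emph{The 124 normal polarizations are thus stable for every $\bk$.}

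They include the spin--two modes, which obey $-\psi''+K^2\psi=m^2\Omega\psi$. For these one can equally use Neumann conditions, which retain the massless graviton.

\section{Singlet Scalar Perturbations}\label{sec:singlets}

The four tangential fluctuations are the singlet scalars of~\cite{msII} and the dilaton. Removing the shift by a diffeomorphism, we write
\begin{align}
ds_3^2={}&-N^2(1+2\nu\cos ky)\,dt^2+\Omega\,\Big\{\big[1+(\tau+S_1)\cos ky\big]N^2dr^2\nonumber\\
&+2S_2\sin ky\ N\,dr\,dy+\big[1+(\tau-S_1)\cos ky\big]dy^2\Big\}\ ,\\
\delta u={}&X\cos ky\ ,\qquad\delta\chi=e^uP\sin ky\ ,\qquad\delta\boldsymbol\varphi=\bF\cos ky\ .\nonumber
\end{align}
We collect the amplitudes other than the lapse $\nu$ into $Y=(X,P,\bF;S_1,S_2,\tau)$, and we allow them to be complex. Up to a positive factor, the ADM kinetic energy is $T(\dot Y)$, with
\begin{equation}
T(Y)=\int_0^\infty dr\,\Omega\left(|X|^2+|P|^2+|\bF|^2+|S_1|^2+|S_2|^2-|\tau|^2\right). \label{T}
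\end{equation}
The associated Hermitian form, antilinear in its first argument, will be denoted by $T(Y_1,Y_2)$.

The vector field $\epsilon=e\cos ky\,\partial_r+Nj\sin ky\,\partial_y$ changes $\nu$ by $-be$ and $Y$ by
\begin{equation}
Y[\epsilon]=\Big(u'e,\ \frac js,\ -\bq e\ ;\ e'-be-Kj,\ \ j'-bj-Ke,\ \ e'+(\omega-b)e+Kj\Big). \label{diffeo}
\end{equation}
We write $Y_\theta$ for $Y[\epsilon]$ when
\begin{equation}
e=\theta'/\Omega\ ,\qquad j=-K\theta/\Omega\ .
\end{equation}
This is the vector field that must accompany the time reparametrization $\delta t=\dot\theta\cos ky$ if the shift is to remain zero.

For $m^2\ne0$, the momentum constraints state that $Y$ is $T$--orthogonal to all compactly supported $Y[\epsilon]$:
\begin{align}
(S_1-\tau)'+(\omega+b)S_1-b\tau+KS_2&=u'X-\bq\cdot\bF\ ,\nonumber\\
S_2'+(\omega+b)S_2+K(S_1+\tau)&=P/s\ . \label{mom}
\end{align}
They determine $F_1$ and $P$ in terms of the other amplitudes, which are unconstrained. We denote by $\cD$ the space of their smooth solutions with compact support in $0<r<\infty$.

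It is convenient to decompose
\begin{equation}
Y=(\xi\,;0,0,L)+Y[\epsilon]\ ,\qquad\xi=(x,p,\bff)\ , \label{split}
\end{equation}
where $\epsilon$ solves the two first--order equations that reproduce $S_1$ and $S_2$. In the first term the spatial metric is thus in conformal gauge. Let us also define
\begin{equation}
n=\nu+be\ ,\qquad\zeta=j'+(\omega+b)j+Ke\ . \label{zeta}
\end{equation}
Using $\omega'=-1/s^2$ and $\omega'+2b\omega+u'^2+\bq^2=0$, eqs.~\eqref{mom} reduce to
\begin{equation}
L'+bL+K\zeta=\bq\cdot\bff-u'x\ ,\qquad\zeta'-b\zeta+KL=p/s\ . \label{M}
\end{equation}
Eliminating $\zeta$ gives $L''+bL'-K^2L=\bq\cdot\bff'-u'x'+x/s^2-Kp/s$. This is the Hamiltonian constraint, which therefore holds automatically.

The scalar equations, the $R_{tt}$ equation and the traceless part of the spatial Einstein equations take the form
\begin{equation}
\ddot Y=-\cM Y+Y_\nu\ , \label{evol}
\end{equation}
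which defines the differential operator $\cM$. The dependence on $\nu$ is fixed by invariance under time reparametrizations. The Bianchi identity implies that $\cM$ preserves eqs.~\eqref{mom}, and hence the space $\cD$.

We shall only need the scalar and $R_{tt}$ equations explicitly. Their terms without time derivatives are covariant under spatial diffeomorphisms, so that they can be computed in conformal gauge:
\begin{align}
\Omega\,(\ddot X,\ddot P,\ddot\bF)&=\xi''-\cJ\xi+\big(u'n',\,-Kn/s,\,-\bq\,n'\big)\ ,\nonumber\\
\Omega\,\ddot\tau&=n''-bn'-K^2n\ . \label{eqs}
\end{align}
Here $\cJ$ equals $K^2$ on $\bff$, while on $(x,p)$
\begin{equation}
\cJ=\begin{pmatrix}K^2+2/s^2&-2K/s\\-2K/s&K^2+u'^2+1/s^2\end{pmatrix}.
\end{equation}

\section{The Potential Energy}\label{sec:energy}

We can now compute the potential energy $V(Y)=T(Y,\cM Y)$ for $Y\in\cD$, beginning with $k>0$. Since $\cM Y\in\cD$, the term $Y[\epsilon]$ in eq.~\eqref{split} does not contribute to the first argument. Inserting eqs.~\eqref{eqs} with $\nu=0$, and using eqs.~\eqref{M} to turn the terms containing $n=be$ into total derivatives, one finds
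\begin{equation}
V=\int_0^\infty dr\,\Big[\,|\xi'|^2+\bar\xi\cdot\cJ\xi-\big(\bar\xi\cdot\xi'-n'\bar L-Kn\bar\zeta\big)'\,\Big]. \label{V0}
\end{equation}

The total derivative cannot be dropped, because $\epsilon$ does not have compact support. Near the two ends, where $Y=0$, it is a conformal Killing vector, with $e'=be+Kj$ and $j'=bj+Ke$, and
\begin{equation}
\xi=\big(-u'e,\,-j/s,\,\bq e\big)\ ,\qquad L=-2Kj-\omega e\ ,\qquad\zeta=\gamma j+2Ke\ . \label{ends}
\end{equation}
We fix the two integration constants in $\epsilon$ by demanding that $e(0)=0$ and that, for large $r$,
\begin{equation}
e=\frac\alpha N\,\sinh\frac Kb\ ,\qquad j=-\,\frac\alpha N\,\cosh\frac Kb \label{far}
\end{equation}
for some constant $\alpha$. These conditions have a unique solution, since the homogeneous solution~\eqref{far} has $e(0)\ne0$ for $\alpha\neq0$. Both $\alpha$ and $j_0=j(0)$ are then linear functionals of $Y$.

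The bulk term in eq.~\eqref{V0} can be factorized, because $\xi''=\cJ\xi$ is exactly solvable. If $U''=K^2U$ and $W''=(K^2+1)W$, direct substitution shows that a solution is
\begin{equation}
x=cU-\frac Ws\ ,\qquad Ks\,p=U'-W'\cosh r+sW\ ,\qquad p'+u'p=\frac Ks\,(U-W\cosh r)\ . \label{static}
\end{equation}
We take $U$ and the components of $\bff$ proportional to
\begin{equation}
I=I_0(K/b)\ ,
\end{equation}
and $W$ proportional to $I_{1/b}(K/b)$, where the $I_\lambda$ are modified Bessel functions. Let $\kappa=-U'/U$ and $\tilde\kappa=-W'/W$. For positive $U$ and $W$, the combination $UW'-U'W$ has derivative $UW>0$ and vanishes at infinity, so that $\tilde\kappa>\kappa>0$. In particular
\begin{equation}
\Delta=\tilde\kappa(0)-\kappa(0)>0\ ,\qquad{\sf D}=\tilde\kappa\cosh^2r+s\cosh r-\kappa>0\ .
\end{equation}

The linear map from the values $(U,W)$ to $(x,Ksp)$ has determinant ${\sf D}/s$. Our solutions are therefore independent at every $r>0$, and obey $\xi'=\cR\xi$ for a smooth matrix $\cR$ with $\cR'+\cR^2=\cJ$. Their mutual Wronskians vanish, so that $\cR$ is symmetric. With $\cA=\partial_r-\cR$, eq.~\eqref{V0} becomes
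\begin{equation}
V=\int_0^\infty dr\,|\cA\xi|^2+\cB(0)-\cB(\infty)\ ,\qquad\cB=\bar\xi\cdot\cA\xi-n'\bar L-Kn\bar\zeta\ .
\end{equation}

In order to evaluate $\cB$, note that the solution~\eqref{static} that matches eq.~\eqref{ends} at a given point has there
\begin{equation}
U=(bc-1)e+d\ ,\qquad W=\frac{be}{s}+d\cosh r\ ,\qquad d=\frac{-Kj+\kappa(bc-1)e-(\tilde\kappa c+1)be}{\sf D}\ .
\end{equation}
Subtracting its derivative from $\xi'$ gives
\begin{equation}
\cA\xi=\big(be'+s^2d+s\tilde\kappa W\,,\ Ks\,d\,,\ \bq\,(e'+\kappa e)\big)\ .
\end{equation}
The two limits are now elementary.
\begin{itemize}
\item As $r\to0$, $e\simeq kj_0r$ and $d\to-kj_0(b+1/\Delta)$. The $x$ and $p$ components contribute $-b$ and $b+1/\Delta$ times $k^2|j_0|^2$ to $\bar\xi\cdot\cA\xi$. Since $L\to-3kj_0$ and $\zeta\simeq j_0/r$, the other two terms in $\cB$ contribute $3b$ and $-b$ times $k^2|j_0|^2$.
\item As $r\to\infty$, $be\to k\alpha$, $Kj\to-k\alpha$, $e'\to0$, $\kappa\to0$ and $\tilde\kappa\to1$. Hence $s^2d\to-k\alpha/2$, $sW\to k\alpha/2$ and $\bar\xi\cdot\cA\xi\to0$. Only the last term in $\cB$ survives, with $K\zeta\to-(1-b/2)\,k\alpha$.
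\end{itemize}
The end result is
\begin{equation}
\boxed{\ V=\int_0^\infty dr\,|\cA\xi|^2+\Big(2b+\frac1\Delta\Big)k^2|j_0|^2-\Big(1-\frac b2\Big)k^2|\alpha|^2\ } \label{V}
\end{equation}
Since $\gamma=2(C'-A')$, the last coefficient measures the difference between the Kasner exponents of the torus and of spacetime at $r=\infty$. \emph{It vanishes precisely for $b=2$, and then $V\ge0$.}

For $k=0$, the pair $(S_2,P)$ belongs to an $SO(5)$ vector and can be rotated into the normal modes of Section~\ref{sec:3d}. We thus set $j=S_2=P=0$, drop $\zeta$, and choose $e$ to vanish for large $r$, so that $e=e_0e^{br}$ near the origin. The solutions $x=c$ and $\bff={\rm const}$ give $\cA\xi=\big(x'+x/(s\cosh r),\,\bff'\big)$. Near the origin its first component is $b\,(b-\tanh r)\,e$, and $\cB=b^2\big(\frac52b-\tanh r\big)|e|^2$. Consequently, for all $b$,
\begin{equation}
V=\int_0^\infty dr\,|\cA\xi|^2+\frac52\,b^3|e_0|^2\ \ge\ 0\qquad(k=0)\ . \label{Vk0}
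\end{equation}

In both cases $V$ is real, so that $T(Y_1,\cM Y_2)=T(\cM Y_1,Y_2)$ on $\cD$. By cutting off and smoothing the unconstrained amplitudes, this identity extends to the case where one argument is any distributional solution of eqs.~\eqref{mom}.

\section{Boundary Conditions}\label{sec:bc}

In order to turn these results into statements on masses, we must specify the Hilbert space. We write the argument for $k>0$. For $k=0$ it applies with $I=1$, dropping $j$, $\zeta$ and the terms containing $I'/K$.

Four--dimensional Lorentz symmetry singles out the longitudinal gauge, where $\delta g_{\mu\nu}\propto\eta_{\mu\nu}$ and the mixed components vanish. In our variables this means $\nu=4\,\delta(A+C)$, that is
\begin{equation}
\nu=\bv\cdot\bF\ ,\qquad\bv=\Big(\sqrt{\tfrac23}\,,\,0\Big)\ ,\qquad\bv\cdot\bq=b\ .
\end{equation}
Eqs.~\eqref{eqs} imply that
\begin{equation}
\Omega\,\big(\ddot\tau-\bv\cdot\ddot\bF\big)=(\partial_r^2-K^2)\,(\nu-\bv\cdot\bF)\ , \label{long}
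\end{equation}
so that massive modes in this gauge have $\tau=\bv\cdot\bF$. Since $\bv^2=\frac23<1$, the form $T$ is then positive definite. We let $\cH$ be \emph{the Hilbert space of all solutions of eqs.~\eqref{mom} with $\tau=\bv\cdot\bF$ and finite $T$}.

Any $Y\in\cD$ can be brought to this gauge by adding $Y_\theta$, where
\begin{equation}
\theta''-K^2\theta=-\,\Omega\,(\tau-\bv\cdot\bF)
\end{equation}
and $\theta=0$ near the origin. For large $r$ one finds $\theta'I-\theta I'=-\Theta(Y)$, with
\begin{equation}
\Theta(Y)=\int_0^\infty dr\,\Omega\,I\,(\tau-\bv\cdot\bF)\ .
\end{equation}
If $\Theta\ne0$, the gauge--fixed field $Y+Y_\theta$ is not normalizable. If $\Theta=0$, then $\theta\propto I$ for large $r$, and the components of $Y_\theta$ are of order $K/\Omega$ times $K$, $1/s$ or $\gamma$. They are normalizable, because $K^2/\Omega\sim e^{(b/2-1)r}$ and $\gamma$ decays exponentially for $b=2$. The natural test space is therefore
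\begin{equation}
\cD_0=\{Y\in\cD\ :\ \Theta(Y)=0\}\ .
\end{equation}

This gauge fixing preserves scalar products. Indeed, for $\Psi\in\cH$ the constraints reduce $T(Y_\theta,\Psi)$ to the limit as $r\to\infty$ of $\bar\theta'(S_1-\tau)-K\bar\theta S_2$. This function is square integrable, since $K^2/\Omega$ is bounded, and so its limit is zero. We can thus regard $\cD_0$, modulo null vectors, as a subspace of $\cH$. Moreover, eq.~\eqref{long} with $\nu=0$ shows that $\Theta(\cM Y)=0$ for all $Y\in\cD$. Hence $\cM$ defines a symmetric operator on this subspace.

We must still verify that $\cD_0$ is dense, and that eigenvectors solve the field equations. Both steps rest on two observations.
\begin{itemize}
\item A field that is $T$--orthogonal to all of $\cD$ is of the form $Y[\epsilon]$. Indeed, one can choose $\epsilon$ to remove its $F_1$ and $P$ components, and the remainder is paired with unconstrained functions. If the field also obeys the constraints, then $\zeta=0$ by eqs.~\eqref{M}, and it is of the form $Y_\theta$.
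\item Eqs.~\eqref{M} are solved by $\xi=(0,0,\bv I)$, $L=I$, $\zeta=-I'/K$. A corresponding field $Z$, built as in eq.~\eqref{split}, satisfies $T(Z,Y)=-\Theta(Y)$ for $Y\in\cD$.
\end{itemize}
We shall also use the identity
\begin{equation}
\Big[\Omega\Big(eI+\frac{jI'}{K}\Big)\Big]'=I\,\big[(\Omega e)'+K\Omega j\big]+\frac{\Omega\,\zeta I'}{K}\ . \label{id}
\end{equation}
The square bracket on the right is the contribution of $Y[\epsilon]$ to $\Omega(\tau-\bv\cdot\bF)$.

Suppose now that $\Psi\in\cH$ is orthogonal to $\cD_0$. By the two observations, it has the form~\eqref{split} with $(\xi,L,\zeta)$ equal to $\lambda$ times those of $Z$, for some constant $\lambda$. The gauge condition and eq.~\eqref{zeta} then give
\begin{equation}
(\Omega e)'+K\,\Omega j=-\tfrac13\lambda\Omega I\ ,\qquad(\Omega j)'+b\,\Omega j+K\,\Omega e=-\lambda\Omega I'/K\ .
\end{equation}
This system is regular at the origin. Its solutions are bounded, and $\Omega e$ has a limit at infinity. Normalizability of $\bF$ and $P$ forces $\Omega e$ to vanish at both ends and $\Omega j$ to vanish at the origin. Integrating eq.~\eqref{id} yields
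\begin{equation}
\lambda\int_0^\infty dr\,\Omega\Big(\frac{I^2}{3}+\frac{I'^2}{K^2}\Big)=0\ . \label{Znorm}
\end{equation}
Thus $\lambda=0$, so that $e=j=0$ and $\Psi=0$. This proves that \emph{$\cD_0$ is dense in $\cH$}.

Next, let $\Psi$ be an eigenvector of the adjoint of $\cM$, with eigenvalue $m^2\neq0$. The functional $T(\cM Y,\Psi)-m^2T(Y,\Psi)$ vanishes on $\cD_0$, and therefore on $\cD$ it equals $\lambda\,T(Y,Z)$ for some $\lambda$. Since $T(\cM Y,Z)=0$, the field $\widehat\Psi=\Psi+\lambda Z/m^2$ is such that $(\cM-m^2)\widehat\Psi$ is orthogonal to all of $\cD$. Consequently
\begin{equation}
(\cM-m^2)\,\widehat\Psi=Y_\nu
\end{equation}
for some lapse $\nu$. By eq.~\eqref{evol}, \emph{$\widehat\Psi\,e^{-imt}$ solves all the linearized field equations}. It is not pure gauge unless $\Psi=0$, since it has the same products with $\cD_0$ as $\Psi$.

For any such mode, let $w_1=m^2\Omega e+n'$ and $w_2=m^2\Omega j-Kn$. Eqs.~\eqref{zeta} and \eqref{eqs} become
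\begin{equation}
\begin{gathered}
-\xi''+\cJ\xi=m^2\Omega\,\xi+(u'w_1,\,w_2/s,\,-\bq\,w_1)\ ,\\
w_1'-bw_1+Kw_2=-m^2\Omega L\ ,\qquad w_2'+bw_2+Kw_1=m^2\Omega\zeta\ .
\end{gathered}
\end{equation}
Together with eqs.~\eqref{M}, they form a regular system of ordinary differential equations, whose variables determine the mode up to a time reparametrization. Modes of given mass are therefore smooth, up to gauge transformations, and span a finite--dimensional space. In particular the deficiency indices of $\cM$ are finite. They are also equal, since $\cM$ is real.

The singlet sector is thus a self--adjoint problem in a positive norm, and complex masses cannot occur. By eqs.~\eqref{V} and \eqref{Vk0}, $\cM\ge0$ for all $k$ if $b=2$, and for $k=0$ in all cases. Its Friedrichs extension is then non--negative, and together with Section~\ref{sec:3d} \emph{this proves} (I) \emph{and} (II).

\section{The Tachyons of the Constant--Dilaton Vacuum}\label{sec:tach}

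Let us now take $b=b_0$, so that $\bq=(q,0)$ with $q=\sqrt{3/5}$, and let $k\ge20$. We leave the dilaton unperturbed and write $\bff=(f,0)$. Our aim is to exhibit an element of $\cD_0$ with $V<0$.

The starting point is the exact solution of eqs.~\eqref{M}
\begin{equation}
\xi=0\ ,\qquad L_*=e^{-K/b}\ ,\qquad\zeta_*=-\Big(1+\frac bK\Big)e^{-K/b}\ , \label{seed}
\end{equation}
which is concentrated in the region $K\lesssim1$. Here $K\zeta_*\to-b$ as $r\to\infty$, which matches eqs.~\eqref{ends} and \eqref{far} if
\begin{equation}
k\alpha=\frac{b}{1-b/2}\ . \label{alpha}
\end{equation}
We must modify this solution near both ends, at a small cost in energy.

\emph{The far end.} Let $G$ be the solution~\eqref{ends} of eqs.~\eqref{M} that corresponds to eqs.~\eqref{far} and \eqref{alpha}, and write the solution~\eqref{seed} as $G+E$. The explicit expressions show that $p_E=O(e^{-(1-b)r})$ and, thanks to eq.~\eqref{alpha}, that $\zeta_E/K={\rm const}+O(K)+O(e^{-2(1-b)r})$. Since $b<1$, the functions $x_E$, $f_E$, $L_E$ and $\zeta_E/K$ approach constants exponentially fast, while $p_E$ and all derivatives decay exponentially.

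Let $\psi(r/\Lambda)$ be a smooth cutoff that decreases from 1 to 0 on $[\Lambda,2\Lambda]$. We multiply $x_E$, $p_E$ and $\zeta_E$ by $\psi$, and then recompute $L_E$ and $f_E$ from eqs.~\eqref{M}. The result coincides with $G$ for $r\ge2\Lambda$. For $r\geq\Lambda$, $\bar\xi\cdot\cJ\xi$ is exponentially small, and so is $\xi'$, aside from terms of order $1/\Lambda$ supported in $[\Lambda,2\Lambda]$. Hence
\begin{equation}
\int_\Lambda^\infty dr\,\big(|\xi'|^2+\bar\xi\cdot\cJ\xi\big)=O(1/\Lambda)\ .
\end{equation}

\emph{The near end.} Let $\vartheta$ rise smoothly from 0 to 1 across $J=[\frac1{10},\frac15]$, with $0\le\vartheta'\le30$ and $|\vartheta''|\le10^3$. For $r\le\Lambda$ we use
\begin{equation}
L=\vartheta L_*\ ,\quad\zeta=\vartheta\zeta_*\ ,\quad x=\frac{\mu q\,\vartheta'}{u'}\ ,\quad p=s\,\vartheta'\zeta_*\ ,\quad f=\vartheta'\Big(\frac{L_*}{q}+\mu\Big)\ , \label{near}
\end{equation}
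which solves eqs.~\eqref{M} for any constant $\mu$.

\emph{The perturbation.} With $e_G$ the function $e$ in eq.~\eqref{far}, we set
\begin{equation}
j=\frac{\zeta-2K(1-\psi)\,e_G}{\gamma}
\end{equation}
and solve eq.~\eqref{zeta} algebraically for $e$. This $\epsilon$ vanishes near the origin and coincides with eq.~\eqref{far} for $r\geq2\Lambda$, so that eq.~\eqref{split} defines an element $Y$ of $\cD$.

\emph{The condition $\Theta=0$.} By eq.~\eqref{id}, whose boundary terms vanish in this case,
\begin{equation}
\Theta=\int_0^\infty dr\,\Omega\,\vartheta\Big(L_*I-\frac{\zeta_*I'}{K}\Big)-\sqrt{\tfrac23}\int_Jdr\,\Omega\,\vartheta'\Big(\frac{L_*}{q}+\mu\Big)I+o(1)
\end{equation}
as $\Lambda\to\infty$. With $z=K/b$, the first bracket is $e^{-z}\big[I_0(z)-(1+1/z)I_1(z)\big]$. Its modulus is at most $\frac32$, since $I_0\le e^z$ and $I_1\le\min(1,z/2)\,I_0$. As $\int_0^\infty\Omega\,dr=\frac23$, the first integral is at most 1 in modulus.

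On $J$ one has $z\ge1.39\,k$ and $\Omega\ge0.07$. Moreover $I\ge e^{z\cos(1/2)}/2\pi\ge e^k$ there, for $k\geq20$. For large $\Lambda$ we can thus achieve $\Theta=0$ with
\begin{equation}
|\mu|\le20\,e^{-k}\ .
\end{equation}

\emph{The energy.} On $J$ one has $4<u'<10$ and $\|\cJ\|\le3k^2$. The components of $\xi$ in eq.~\eqref{near} are bounded there by $10^3e^{-k}$, and their derivatives by $3\times10^4e^{-k}$. The contribution of $J$ to $\int(|\xi'|^2+\bar\xi\cdot\cJ\xi)$ is therefore less than $10^7k^2e^{-2k}<10^{-7}$. Between $J$ and $\Lambda$, $\xi$ vanishes. Finally $\bar\xi\cdot\xi'\to0$ at infinity, so that eq.~\eqref{V0} gives
\begin{equation}
V\ \le\ -\,\frac{b^2}{1-b/2}+10^{-7}+O(1/\Lambda)\ <\ -\,\frac12 \label{neg}
\end{equation}
for large enough $\Lambda$, since $b^2/(1-b/2)>0.58$.

\emph{The norm.} Between $J$ and $\Lambda$,
\begin{equation}
Kj=-\,\frac{K+b}{\gamma}\,e^{-K/b}\ ,\qquad e=\Big[\frac1\gamma+\frac{K+b}{(Ks\gamma)^2}\Big]e^{-K/b}\ ,\qquad S_2=-2Ke\ ,
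\end{equation}
and $Ks>1$. All components of $Y$ are thus bounded there by $(1+K)^2e^{-K/b}$ times a constant independent of $k$. On $J$ they are bounded by $e^{-k}$ times a polynomial in $k$. Beyond $\Lambda$ they are bounded uniformly in $\Lambda$, so that this region contributes $o(1)$ to $T$. Using $\Omega\le\frac12(K/k)^{5/2-1/b}$ and $|dr|=dK/(bK)$, we obtain
\begin{equation}
0<T(Y)\le C_1\,k^{-\frac{5-\sqrt{10}}2}\ , \label{norm}
\end{equation}
with $C_1$ independent of $k$. The first inequality holds because a null vector of $\cD_0$ would have $V=0$.

The vector $Y$ lies in the domain of every self--adjoint extension of $\cM$. The spectrum of each of them thus reaches down at least to $V/T$, which by eqs.~\eqref{neg} and \eqref{norm} obeys the bound~\eqref{rate} once the units are restored.

Furthermore, eq.~\eqref{V} shows that $\cM\ge0$ on the codimension--one subspace $\alpha=0$. Since the deficiency indices are finite, the negative spectrum of any extension consists of finitely many eigenvalues. By Section~\ref{sec:bc}, the lowest one gives an exponentially growing solution of the linearized equations. \emph{This proves} (III).

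\section{Conclusions}

The analysis of these vacua has led to three main lessons.
\begin{itemize}
\item The mixings induced by the five--form flux are not a source of instability. Outside the singlet scalar sector they are controlled by the curvature of $E_{8(8)}/SO(16)$, and no bound on $R/\rho$ or $h$ is needed.
\item The constant--dilaton vacuum is unstable because its far singularity is anisotropic. The data of Section~\ref{sec:tach} vanish near both ends, so that no self--adjoint boundary condition can remove them. For given $k$, the curvature on their support can be made arbitrarily small in string units by increasing the overall scale.
\item The profile $\phi=\phi_0-3r$ makes the far singularity isotropic while keeping the string coupling bounded. The result is a flux compactification to Minkowski space, with broken supersymmetry, that is linearly stable in all bosonic sectors.
\end{itemize}

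The last statement is classical, and concerns the existence of stable self--adjoint boundary conditions in the sense of~\cite{sa,msII}. The Friedrichs conditions are defined separately for each $\bk$, and we have not derived them from a local boundary action. In the singlet sector, normalizability in the longitudinal gauge imposes the non--local restriction $\Theta=0$. We claim no positivity without it, and indeed the formal norm of $Z$ is minus the integral in eq.~\eqref{Znorm}. In addition, a running dilaton requires sources at the ends of the interval, which the boundary conditions adopted in~\cite{msI} do not allow. Whether String Theory provides such sources, and resolves the two curvature singularities compatibly with these boundary conditions, remains open.

\end{document}
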